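\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathtt{1}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{On the undecidability of discrete spectrum and isomorphism for substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a substitution subshift has pure discrete spectrum, or whether two substitution subshifts are measure-theoretically isomorphic. This holds for growing substitutions whose subshift has a fixed point as its only minimal component and carries exactly one other ergodic measure. It answers a question of B\'eal, Perrin and Restivo on the existence of natural undecidable problems for substitution subshifts.
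\end{abstract}

\section*{Introduction}

A substitution is a finite object, and much of the theory of substitution subshifts consists in reading dynamical properties from this finite description, see \cite{Queffelec}. Two questions have guided the measure-theoretic side of the subject: when is the spectrum purely discrete, and when are two systems isomorphic?

For primitive substitutions, the classical families come with effective answers. Dekking \cite{Dekking} characterized pure discrete spectrum in constant length by a finite coincidence test. For substitutions of Pisot type it is decided by overlap algorithms \cite{SS,AL}. The eigenvalues of primitive substitutions were described in \cite{Host,FMN}. Host and Parreau \cite{HP} showed that, for a large class of substitutions of constant length, measurable isomorphisms are sliding block codes. Durand and Leroy \cite{DL} proved that topological conjugacy of minimal substitution subshifts is decidable.

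A similar picture has been emerging without primitivity. The invariant measures of wide classes of substitution subshifts are determined in \cite{Yuasa,BKMS}. Henry \cite{Henry} characterized the minimal components of any substitution subshift and showed how to compute them. B\'eal, Perrin and Restivo \cite{BPR} proved that aperiodicity, recognizability and several other properties are decidable for arbitrary morphisms. Having found every property they examined to be decidable, they asked in the introduction of \cite{BPR} whether substitution subshifts give rise to natural undecidable problems.

We show that the two guiding questions are such problems. From a counter machine we compute a growing substitution whose subshift has a unique non-atomic ergodic measure. If the machine runs forever, this system is isomorphic to the dyadic odometer. If it halts, the system has the same eigenvalues, but its spectrum has a continuous part. In both cases the only minimal component is a fixed point. The substitutions are therefore not primitive, and we leave the primitive case open.

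Obstructions to classification are known for much larger classes, such as all ergodic transformations \cite{FRW} or computable diffeomorphisms \cite{Foreman}. Those constructions receive new information at each of infinitely many stages. A substitution repeats one rule, so the computation has to take place elsewhere. We place it in the arithmetic of the lengths of the words $\sigma^n(a)$.

Our systems have rank one \cite{Ferenczi}; see \cite{FGHSW} for a characterization of the rank-one systems isomorphic to an odometer. We choose spacers that grow at several exponential rates. As a result, the $m$-th digit of the factor map to the odometer depends on levels of the hierarchy that are rational multiples of $m$. These dependencies form a Collatz-like graph, in which we encode a machine by Conway's method \cite{Conway}. The main difficulty is that carries add further edges, which restart the machine in uncontrolled configurations. When the machine does not halt, we bound the number of resulting paths by a $p$-adic argument. When it halts, we use oriented percolation to show that carries do not destroy the information flowing through the graph.

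\section{Preliminaries}

\subsection{Notations}

\subsubsection*{Substitutions and subshifts}

Let $A$ be a finite alphabet. A \textit{substitution} is a non-erasing morphism $\sigma : A^* \to A^*$. It is \textit{growing} if $|\sigma^n(a)| \to \infty$ for every $a \in A$. Its subshift $X_\sigma$ consists of the $x \in A^\Z$ each factor of which occurs in some $\sigma^n(a)$, and $T$ denotes the left shift. A \textit{minimal component} of $X_\sigma$ is a minimal non-empty closed invariant subset. For a word $v$, the cylinder $[v]$ is the set of points in which $v$ occurs at position $0$.

A word $\bw \in A^{\mathbb N}$ is \textit{periodically approximable} if, for every $\varepsilon>0$, it differs from some periodic word on a set of upper density less than $\varepsilon$.

\subsubsection*{Measures and spectrum}

Invariant measures are Borel probability measures, and \textit{isomorphism} means measure-theoretic isomorphism. A system $(X,T,\mu)$ has \textit{pure discrete spectrum} if the eigenfunctions of $f \mapsto f \circ T$ span a dense subspace of $L^2(\mu)$. The \textit{dyadic odometer} is the map $z \mapsto z+1$ on the $2$-adic integers $\Z_2$, with Haar measure. It has pure discrete spectrum, and its eigenvalues are the \textit{dyadic roots of unity}, those whose order is a power of $2$.

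\begin{example}\label{pd}
The period-doubling substitution $0 \mapsto 01$, $1 \mapsto 00$ is primitive, and its subshift is isomorphic to the dyadic odometer \cite{Dekking}.
\end{example}

\subsubsection*{Counter machines}

A \textit{counter machine} $\cM$ has states $0,\dots,q_*$ and two counters holding non-negative integers. The initial state is $0$ and the halting state is $q_* \geq 1$. Outside the halting state, one step changes the state and adds $-1$, $0$ or $1$ to each counter, as a function of the state and of which counters are zero. On input $\nu$, the counters start at $(\nu,0)$. We may and do assume that a run which halts has first emptied both counters.

For a prime $p$, we write $v_p$ for the $p$-adic valuation.

\subsection{Two classical results}

\begin{theorem}[{\cite[Chapter 14]{Minsky}}]\label{Minsky}
There is a counter machine for which the set of inputs on which it halts is not recursive.
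\end{theorem}

\begin{theorem}[{oriented percolation, \cite[Section 10]{Durrett}}]\label{perco}
There is $\eta_0>0$ with the following property. Declare each pair $(t,i)$ with $0 \leq i \leq t$ open, independently, with probability at least $1-\eta_0$. Then for every $n$, with probability at least $1/2$, there are open pairs $(0,i_0),\dots,(n,i_n)$ with $i_{t+1}-i_t \in \{0,1\}$ for all $t<n$.
\end{theorem}

\subsection{Results}

\begin{theorem}\label{main}
From a counter machine $\cM$ and an input $\nu$, one can compute a growing substitution $\sigma$ with the following properties.

(i) The only minimal component of $X_\sigma$ is a fixed point of $T$. Apart from the Dirac mass at this point, $X_\sigma$ has exactly one ergodic measure $\mu$. It is non-atomic, it has full support, and its eigenvalues are the dyadic roots of unity.

(ii) If $\cM$ does not halt on $\nu$, then $(X_\sigma,T,\mu)$ is isomorphic to the dyadic odometer.

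(iii) If $\cM$ halts on $\nu$, then $(X_\sigma,T,\mu)$ does not have pure discrete spectrum.
\end{theorem}

\begin{corollary}\label{undec}
The following questions about a substitution $\sigma$ are undecidable, even when $\sigma$ is known to satisfy Theorem~\ref{main} (i).

(a) Does $(X_\sigma,T,\mu)$ have pure discrete spectrum?

(b) Is $(X_\sigma,T,\mu)$ isomorphic to the period-doubling system? Is it spectrally isomorphic to it? Is it a measure-theoretic factor of it?

(c) Is a given fixed point $\lim_n \sigma^n(a)$ periodically approximable?

They are undecidable for growing substitutions. They are also undecidable for substitutions on one fixed alphabet, if a letter $\beta$ with $\sigma(\beta)=\beta$ is allowed.
\end{corollary}

\begin{remark}
The following toy model may guide the reader. Let $g$ be a partial map on the positive integers with $g(m)>m$. Send a sequence of digits $(a_m)$ to the sequence $(a_m+a_{g(m)})$, adding without carries and omitting undefined terms. This map is injective if and only if every orbit of $g$ terminates. Our factor map to the odometer is a version of it with carries, see~\eqref{ym} and~\eqref{Phi}.
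\end{remark}

In Section~\ref{sgraph} we encode the machine in a graph on the integers and count its paths. In Section~\ref{ssub} we build the substitution and prove Theorem~\ref{main} (i). Parts (ii) and (iii) are proved in Sections~\ref{sdiscrete} and~\ref{scontinuous}, and Corollary~\ref{undec} in Section~\ref{sundec}. Until then, $\cM$ and $\nu$ are fixed.

\section{The graph of a counter machine}\label{sgraph}

\subsection{Strong steps}

We first make the machine restart whenever it halts. A \textit{configuration} is a tuple $(q,e_1,e_2,e_3)$ consisting of a state, the two counters and a clock $e_3 \geq 0$. The \textit{initial} configuration is $(0,\nu,0,0)$. Every configuration has a successor, defined as follows.
\begin{itemize}
\item If $q \neq q_*$, the configuration is \textit{working}. Perform one step of $\cM$ and add $1$ to $e_3$.
\item If $q=q_*$, the configuration is \textit{resetting}. Subtract $1$ from each positive number among $e_1,e_2,e_3$. If all three are then zero, replace the result by the initial configuration.
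\end{itemize}

An integer $m \geq 1$ with $v_2(m) \leq q_*$ \textit{encodes} the configuration
\[
(v_2(m),v_3(m),v_5(m),v_7(m)).
\]
The \textit{fuel} of any integer $m \geq 1$ is the vector
\[
F(m) := (v_{11}(m),v_{13}(m),v_{17}(m),v_{19}(m)).
\]
Set $\mathbf u := (-3,-3,3,3)$ and $\mathbf v := (1,2,1,2)$, and let $E \geq 1$ be an integer chosen below.

\begin{definition}
Suppose that $m$ encodes a configuration. Let $\epsilon=1$ if it is working and $\epsilon=-1$ if it is resetting, and suppose that $F(m)+\epsilon\mathbf u$ has no negative coordinate. For $s \in \{0,1\}$, let $g_s(m)$ be the integer that encodes the successor configuration, satisfies
\[
F(g_s(m)) = F(m)+\epsilon \mathbf u+s\mathbf v, \qquad v_{23}(g_s(m)) = v_{23}(m)+E,
\]
and has the same valuation as $m$ at every prime larger than $23$. For all other $m$, $g_s(m)$ is undefined.

A move $m \to g_s(m)$ is a \textit{strong step}, and $g_s(m)/m$ is its \textit{multiplier}. We write $\Cl(m)$ for the set of integers reachable from $m$ by zero or more strong steps.
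\end{definition}

Whether $g_s(m)$ is defined, and its multiplier, depend only on $s$ and on $m$ modulo
\[
N_0 := 2^{q_*+1}(3 \cdot 5 \cdot 7)^2(11\cdot13\cdot17\cdot19)^3.
\]
The multiplier is in fact determined by $s$, $q$ and the three numbers $\min(e_i,2)$, so there are at most $54(q_*+1)$ multipliers. We choose $E$ so that all of them are at least $4$.

Let $H \geq 6$ bound the numerators and denominators of the multipliers, and let $N$ be the product of $N_0$ and all the numerators. For each multiplier $r$, the number $N/r$ is a multiple of $N_0$. Hence, for $j \geq 1$,
\begin{equation}\label{periodic}
\text{the condition ``$j/r \in \Z$ and $g_s(j/r)=j$'' depends only on $j \bmod N$.}
\end{equation}

\begin{lemma}\label{quadrant}
Suppose that $\cM$ halts on $\nu$. There are distinct multiples $m_{t,i}$ of $23$, indexed by $0 \leq i \leq t$, such that $g_s(m_{t,i})=m_{t+1,i+s}$ for $s \in \{0,1\}$. The integer $m_{0,0}$ can be taken arbitrarily large.
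\end{lemma}
\begin{proof}
Let $\tau$ be the halting time. Starting from the initial configuration, blocks of $\tau$ working configurations and of $\tau$ resetting configurations alternate. Let $m_{0,0}$ be any multiple of $23$ that encodes the initial configuration and has fuel $(3\tau,3\tau,0,0)$.

After $t$ strong steps, of which $i$ use $g_1$, the fuel is $(3\tau,3\tau,0,0)+f\mathbf u+i\mathbf v$. Here $0 \leq f<\tau$ at a working configuration and $0<f \leq \tau$ at a resetting one, so the next step is always defined. The integer reached depends only on $(t,i)$. Its valuation at $23$ determines $t$, and its fuel then determines $i$.
\end{proof}

For $m \geq 1$, order the coordinates of $F(m)$ as $f_1 \leq f_2 \leq f_3 \leq f_4$, and set
\[
\lo(m) := 1+f_2, \qquad \hi(m) := 1+f_3.
\]

\begin{lemma}\label{mortal}
Suppose that $\cM$ does not halt on $\nu$, and let $m \geq 1$.

(i) Every sequence of strong steps from $m$ has fewer than $38\hi(m)$ steps.

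(ii) We have $\sum_{m' \in \Cl(m)} \lo(m')^{-3} \leq 144$.
\end{lemma}
\begin{proof}
The successors of any configuration fall into at most three consecutive phases: working, resetting, working. Indeed, a resetting phase leads to the initial configuration, after which $q_*$ is never reached.

(i) A working step decreases each of the first two fuel coordinates by at least $1$, and increases the other two by at most $5$. A resetting step does the opposite. The minimum of any two coordinates of $F(m)$ is at most $f_3$. So the three phases last at most $f_3$, $6f_3$ and $31f_3$ steps.

(ii) Let $f(t)$ be the number of working configurations minus the number of resetting ones among the first $t$. This function takes each value at most three times. An integer reached in $t$ steps, of which $i$ use $g_1$, is determined by $(t,i)$ and has fuel $F(m)+f(t)\mathbf u+i\mathbf v$.

All $2 \times 2$ minors of the matrix with rows $\mathbf u,\mathbf v$ are non-zero, so any two coordinates of this fuel determine $(f(t),i)$. There are six pairs of coordinates. Hence at most $18U^2$ elements $m' \in \Cl(m)$ have $\lo(m') \leq U$, for each integer $U \geq 1$. The sum is at most $\sum_{k \geq 0} 18 \cdot 4^{k+1} 8^{-k}=144$.
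\end{proof}

\subsection{Weak steps}

Carries, and the room needed between the blocks of our substitution, will create the following additional moves.

\begin{definition}
A \textit{weak step} is a move between positive integers of the form
\[
m \to m-1 \qquad\text{or}\qquad m \to 2m-k \quad (1 \leq k \leq 4).
\]
A \textit{$K$-itinerary} from $n_0$ is a sequence $(n_0,m_0,n_1,m_1,\dots,m_{K-1},n_K)$ such that $m_i \in \Cl(n_i)$ and $m_i \to n_{i+1}$ is a weak step, for all $0 \leq i<K$.
\end{definition}

A weak step can lead to an arbitrary configuration. What saves us is that every weak step subtracts a positive constant, so that these constants never cancel. Set $\kappa := 1+\lceil \log_2 H \rceil$.

\begin{lemma}\label{sign}
Suppose that $m'$ is reached from $m$ by $L$ steps, strong or weak, the first of which is weak. If $\lo(m)>\kappa L$, then $\hi(m') \leq \kappa L$.
\end{lemma}
\begin{proof}
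We write the current integer as $(\alpha m-\delta)/\beta$, starting from $(\alpha,\delta,\beta)=(1,0,1)$. A strong step with multiplier $\alpha'/\beta'$ changes this triple to $(\alpha'\alpha,\alpha'\delta,\beta'\beta)$. A weak step $n \to \alpha' n-k$ changes it to $(\alpha'\alpha,\alpha'\delta+k\beta,\beta)$. Each step multiplies $\max(\delta,\beta)$ by at most $H$, and $\delta>0$ from the first step on. So in the end $1 \leq \delta \leq H^L$, and $v_p(\delta) \leq (\kappa-1)L$ for every prime $p$.

Three of the four primes $p \in \{11,13,17,19\}$ satisfy $v_p(m) \geq \kappa L>v_p(\delta)$. For these, $v_p(m') \leq v_p(\alpha m-\delta)=v_p(\delta) \leq \kappa L-1$.
\end{proof}

The sets $\Cl(n)$ have unbounded size. Nevertheless, the number of itineraries grows only exponentially, at a rate that we can bound in advance.

\begin{proposition}\label{count}
There is an integer $\Lambda \geq 1$, computable from $H$, with the following property. If $\cM$ does not halt on $\nu$, then for all $n_0,K \geq 1$ there are at most $(1+\log_2 n_0)^3\Lambda^K$ $K$-itineraries from $n_0$.
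\end{proposition}
\begin{proof}
Fix an itinerary. For $0 \leq i<K$, set $u_i := \lo(m_i)$, choose a sequence of strong steps from $n_i$ to $m_i$, and let $\ell_i$ be one plus its number of steps. By Lemma~\ref{mortal} (i), $\ell_i \leq 38\hi(n_i)$. We are going to bound the product of the $u_i$.

\textit{Step 1: one scale.} Let $\zeta \geq 2\kappa$, and let $i<l$ satisfy $u_i,u_l>\zeta$. We claim that
\begin{equation}\label{scale}
\sum_{i<e \leq l,\ \ell_e \leq 38\zeta} \ell_e > \frac{\zeta}{2\kappa}.
\end{equation}
The path from $m_i$ to $m_l$ starts with a weak step and has $\ell_{i+1}+\dots+\ell_l$ steps. This number exceeds $\zeta/\kappa$, since otherwise Lemma~\ref{sign} would give $u_l \leq \hi(m_l) \leq \zeta$.

Let $e \leq l$ be the first index with $\ell_{i+1}+\dots+\ell_e>\zeta/(2\kappa)$. The path from $m_i$ to $n_e$ has at most $1+\zeta/(2\kappa) \leq \zeta/\kappa$ steps. By Lemma~\ref{sign}, $\hi(n_e) \leq \zeta$, so $\ell_e \leq 38\zeta$. The terms $\ell_{i+1},\dots,\ell_{e-1}$ are at most $\zeta/(2\kappa)$. This proves~\eqref{scale}.

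\textit{Step 2: all scales.} Applying~\eqref{scale} to consecutive indices with $u_i>\zeta$ gives
\[
\#\{i \mid u_i>\zeta\} \leq 1+2\kappa \sum_{e \,:\, \ell_e \leq 38\zeta} \frac{\ell_e}{\zeta}.
\]
Let $u := \max_i u_i$, and sum this inequality over the powers of two $\zeta$ with $2\kappa \leq \zeta<u$. There are at most $\log_2 u$ of them. On the left, the index $i$ is counted at least $\log_2(u_i/4\kappa)$ times. On the right, for a given $e$, the sum of $\ell_e/\zeta$ over the powers of two $\zeta \geq \ell_e/38$ is at most $76$. Therefore
\[
\prod_{i<K} u_i \leq u \cdot \left(4\kappa \, 2^{152\kappa}\right)^K.
\]

\textit{Step 3: the largest term.} Write $\lambda(m) := 1+\log_2 m$, so that $\lo(m) \leq \hi(m) \leq \lambda(m)$. We have $\lambda(m_i) \leq \lambda(n_i)+\ell_i\log_2 H \leq 38\kappa\lambda(n_i)$ and $\lambda(n_{i+1}) \leq 2\lambda(m_i)$. Hence $u \leq \lambda(n_0)(76\kappa)^K$, and
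\[
\prod_{i<K} u_i \leq \lambda(n_0)\Lambda_0^K, \qquad\text{where } \Lambda_0 := 304\kappa^2\, 2^{152\kappa}.
\]

\textit{Step 4: counting.} There are at most five weak steps from any integer. By Lemma~\ref{mortal} (ii), the sum of $\prod_{i<K} u_i^{-3}$ over all $K$-itineraries from $n_0$ is at most $720^K$. Each term is at least $\lambda(n_0)^{-3}\Lambda_0^{-3K}$. So $\Lambda := 720\Lambda_0^3$ works.
\end{proof}

\section{The substitution}\label{ssub}

\subsection{Parameters}

Fix once and for all an integer $D \geq \max(2,81/\eta_0)$, with $\eta_0$ from Theorem~\ref{perco}, and a prime $P>21D^2$. Given $\cM$ and $\nu$, choose a power of two
\[
R \geq \max(32\Lambda^2,100P), \qquad\text{and set } Q := R^2.
\]
A \textit{digit} is an integer $a$ with $0 \leq a<Q$. We define two functions of a digit:
\[
\psi(a) := \max(2R-2-a,0), \qquad
\varphi(a) := \begin{cases} \lfloor D\,(a^2 \bmod P)/P \rfloor & \text{if } a<Q-2,\\ 0 & \text{if } a \geq Q-2.\end{cases}
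\]
Note that $0 \leq \varphi<D$ and $\varphi(0)=0$. The function $\varphi$ is designed to detect small changes of a digit.

\begin{lemma}\label{hash}
Let $\delta$ be an integer with $0<|\delta|<P$. At most $3Q/D$ digits $a$ satisfy $\varphi((a+\delta) \bmod Q)=\varphi(a)$.
\end{lemma}
\begin{proof}
For all but at most $P+1$ digits, both $a$ and $a+\delta$ lie in $[0,Q-2)$. For these, equality forces $2a\delta+\delta^2$ to be within $P/D$ of a multiple of $P$. As $2\delta$ is invertible modulo $P$, this leaves at most $2P/D+1$ classes for $a$ modulo $P$. The total is at most $(2P/D+1)(Q/P+1)+P+1 \leq 3Q/D$.
\end{proof}

For $j \geq N$ and a digit $a$, define the \textit{offset}
\begin{equation}\label{offset}
\omega_j(a) := aQ^j+\psi(a)R^{j+2}+10\,\varphi(a) \sum_{(m,s)\,:\,g_s(m)=j} D^sQ^m.
\end{equation}
In this sum we have $j/H \leq m \leq j/4$. So the last term of~\eqref{offset} lies between $0$ and $20D^2Q^{j/4} \leq R^{j+1}$. Moreover, $\omega_j(a) \to 0$ in $\Z_2$ as $j \to \infty$, uniformly in $a$.

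Consider the interval of integers $I_j := [2R^{j+2},Q^j)$, whose length is $h_j := Q^j-2R^{j+2}>0$. Among its translates $I_j+\omega_j(a)$, the one with $a=0$ starts at $2R^{j+3}$, and the one with $a=Q-1$ ends at $Q^{j+1}$. These are the endpoints of $I_{j+1}$. Between the translates $a$ and $a+1$ there is a gap of length
\[
\gamma_j(a) := \omega_j(a+1)-\omega_j(a)-h_j.
\]
Since $\psi(a+1)-\psi(a) \in \{-1,0\}$, we have
\begin{equation}\label{gaps}
R^{j+2}/2 \leq \gamma_j(a) \leq 3R^{j+2}.
\end{equation}
Thus $I_{j+1}$ consists of $Q$ disjoint copies of $I_j$ separated by gaps, and the length of a gap determines $j$.

\subsection{Filling the gaps}

Set $\theta := R^N$ and, for each multiplier $r$, $\theta_r := Q^{N/r}$. These are even integers, and $\theta_r<\theta$. By~\eqref{periodic} and~\eqref{offset}, for $N \leq j<2N$ and $0 \leq a<Q-1$ there are integers $b$ and $b_r$ such that
\begin{equation}\label{linrec}
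\gamma_{j+nN}(a) = b\,\theta^n+\sum_r b_r\theta_r^n \quad\text{for all } n \geq 0,
\end{equation}
with $b \geq R^{j+2}$ and $\sum_r |b_r| \leq R^{j+1}$.

We introduce \textit{spacer letters} $\one$ and, for each multiplier, $r^+$ and $r^-$. Their images are
\[
\sigma(\one) := \one^\theta, \qquad
\sigma(r^+) := (r^+)^{\theta_r}\one^{(\theta-\theta_r)/2}, \qquad
\sigma(r^-) := (r^-)^{\theta_r}\one^{3(\theta-\theta_r)/2}.
\]
By induction, $|\sigma^n(r^+)|=(\theta^n+\theta_r^n)/2$ and $|\sigma^n(r^-)|=(3\theta^n-\theta_r^n)/2$.

For $N \leq j<2N$, let $G_{j,a}$ be a word made of $2b_r$ letters $r^+$ for each $b_r>0$, of $2|b_r|$ letters $r^-$ for each $b_r<0$, and of
\[
b-\sum_{b_r>0}b_r-3\sum_{b_r<0}|b_r|>0
\]
letters $\one$. Set $G_{j+nN,a} := \sigma^n(G_{j,a})$. By~\eqref{linrec}, $|G_{j,a}|=\gamma_j(a)$ for all $j \geq N$. We call $G_{j,a}$ a \textit{gap word of level $j$}.

Finally, let $h := h_N$, take new letters $o_1,\dots,o_h$, and define
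\[
W_N := o_1 \cdots o_h, \qquad W_{j+1} := W_j\,G_{j,0}\,W_j\,G_{j,1} \cdots G_{j,Q-2}\,W_j.
\]
Then $|W_j|=h_j$. The word $W_{2N}$ contains $Q^N>h$ copies of $W_N$. We cut it into $h$ consecutive pieces, each containing a copy of $W_N$, and let $\sigma(o_i)$ be the $i$-th piece. We discard the letters that do not occur in $W_{2N}$.

This defines a growing substitution $\sigma$, computable from $\cM$ and $\nu$. We have $\sigma(W_N)=W_{2N}$, so $\sigma(W_j)=W_{j+N}$ for all $j \geq N$ by induction. Therefore $X_\sigma$ consists of the points each factor of which occurs in some $W_j$. The word $\bw := \lim_j W_j=\lim_n\sigma^n(o_1)$ is a fixed point of $\sigma$.

\subsection{Proof of Theorem \ref{main} (i)}\label{proofi}

\subsubsection*{The minimal component}

For every letter $c$, the word $\sigma^{n+2}(c)$ contains $\one^{\theta^n}$. Every point of $X_\sigma$ contains such a word, for each $n$. So every non-empty closed invariant subset contains ${}^\omega\one^\omega$, and $\{{}^\omega\one^\omega\}$ is the only minimal component.

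\subsubsection*{The ergodic measures}

Suppose that $x \in X_\sigma$ does not contain $o_1$. Then it contains only spacer letters. For fixed $n$, each factor of $x$ is, up to a prefix and a suffix of bounded length, a concatenation of words $\sigma^n(c)$ with $c$ a spacer letter. In these words, the letters other than $\one$ have proportion at most $2\max_r(\theta_r/\theta)^n$. Hence the only invariant measure giving mass zero to $[o_1]$ is the Dirac mass at ${}^\omega\one^\omega$.

The frequency of $o_1$ in $W_j$ is $Q^{j-N}/h_j$, which tends to $Q^{-N}>0$. So there is an ergodic measure $\mu$ with $\mu([o_1])>0$. It is carried by the set $X'$ of points in which $o_1$ occurs infinitely often in both directions.

By~\eqref{gaps}, each $x \in X'$ is, in a unique way, a concatenation of copies of $W_j$ separated by gap words of level at least $j$. We call these copies \textit{$j$-blocks}. Every finite interval of $x$ lies in a single $j$-block when $j$ is large.

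Let $U_j \subset X'$ be the set of points in which a $j$-block starts at position $0$. Let $\cT_j$ be the disjoint union of the \textit{floors} $T^tU_j$, $0 \leq t<h_j$. The towers $\cT_j$ increase to $X'$, and $U_j$ is a disjoint union of $Q$ translates of $U_{j+1}$. Thus $Q^j\mu(U_j)$ is constant. Since $h_j\mu(U_j) \to 1$ and $h_j/Q^j \to 1$, we get $\mu(U_j)=Q^{-j}$.

For a word $v$, the cylinder $[v]$ agrees with a union of floors of $\cT_j$ up to measure $\mu(X' \setminus \cT_j)+|v|Q^{-j}$. Consequently the floors generate the Borel sets modulo $\mu$, and
\begin{equation}\label{freq}
\mu([v]) = \lim_{j \to \infty} Q^{-j}\cdot\#\{\text{occurrences of $v$ in $W_j$}\}.
\end{equation}
This shows that $\mu$ is unique and has full support. It is non-atomic because $\mu(U_j) \to 0$.

\subsubsection*{The eigenvalues}

For $x \in T^tU_j$ with $0 \leq t<h_j$, set $\pi_j(x) := 2R^{j+2}+t \in I_j$. Let the digit $a_j(x)$ be the index of the $j$-block containing position $0$ within its $(j+1)$-block. Then
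\[
\pi_{j+1}(x) = \pi_j(x)+\omega_j(a_j(x)).
\]
As the floors of each tower have equal measure, the digits $(a_j)_{j \geq M}$ are independent and uniformly distributed under $\mu(\,\cdot \mid \cT_M)$. For $x \in \cT_M$ we define
\begin{equation}\label{defPhi}
\Phi(x) := \lim_{j\to\infty} \pi_j(x) = \pi_M(x)+\sum_{j \geq M}\omega_j(a_j(x)) \in \Z_2.
\end{equation}
We have $\Phi(Tx)=\Phi(x)+1$ on $X'$. So $\Phi$ is a factor map to the dyadic odometer, and all dyadic roots of unity are eigenvalues.

Conversely, let $f \circ T=e^{2\pi i\xi}f$ with $|f|=1$. Choose functions $f_j$, constant on the floors of $\cT_j$, with $\|f-f_j\|_2 \to 0$. The set $Y_j := \{x \in \cT_j \mid a_j(x)=Q-2\}$ has measure tending to $1/Q$. Since $\omega_j(Q-1)-\omega_j(Q-2)=Q^j$, we have $f_j \circ T^{Q^j}=f_j$ on $Y_j$. Hence
\[
|e^{2\pi i\xi Q^j}-1|\,\mu(Y_j)^{1/2} \leq 2\|f-f_j\|_2 \to 0.
\]
The distance from $\xi Q^j$ to $\Z$ therefore tends to $0$. While it is less than $1/(2Q)$, it is multiplied by $Q$ at each step, so it is eventually zero. Thus $\xi$ is a dyadic rational. \qed

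\section{Discrete spectrum}\label{sdiscrete}

\subsection{Digits and carries}

Fix $M \geq N$ and $x \in \cT_M$. We write $a_j := a_j(x)$ for $j \geq M$, and we let $a_0,\dots,a_{M-1}$ be the digits of $\pi_M(x)$ in base $Q$. Let us collect the terms of~\eqref{defPhi} according to powers of $Q$. Note that $R^{j+2}$ equals $Q^m$ for $j=2m-2$, and $RQ^m$ for $j=2m-1$. Set
\begin{equation}\label{ym}
y_m(a) := \psi(a_{2m-2})+R\,\psi(a_{2m-1})+10\,\varphi(a_{g_0(m)})+10D\,\varphi(a_{g_1(m)}),
\end{equation}
where a term is omitted if its index is undefined or smaller than $M$. For $m \geq M$, only undefined terms are omitted. Then $0 \leq y_m(a)<2Q+10D^2$, and
\begin{equation}\label{Phi}
\Phi(x) = \sum_{m \geq 0}\bigl(a_m+y_m(a)\bigr)Q^m.
\end{equation}

\begin{lemma}\label{carries}
Let $x,x' \in \cT_M$ have digit sequences $a,a'$. Suppose that $\Phi(x')=\Phi(x)+\sum_m k_mQ^m$ with integers $0 \leq k_m \leq 10D^2$. Set
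\[
d_m := k_m+y_m(a)-y_m(a'), \qquad c_m := \Bigl\lfloor \sum_{l<m}(a_l+d_l)Q^{l-m} \Bigr\rfloor.
\]
Then $|c_m| \leq 4$ and $a_m+d_m+c_m=a'_m+Qc_{m+1}$ for all $m$.
\end{lemma}
\begin{proof}
By~\eqref{Phi}, the $a'_m$ are the digits in base $Q$ of $\sum_m(a_m+d_m)Q^m \in \Z_2$, and $c_m$ is the carry into position $m$. The bound follows from $-3Q<a_l+d_l<4Q$.
\end{proof}

We say that a position $j \geq M$ is \textit{small for $x$} if $a_j(x)<2R$. In a fiber of $\Phi$, a disagreement at one position always comes from a disagreement at another.

\begin{lemma}\label{propagate}
Let $x,x' \in \cT_M$ satisfy $\Phi(x)=\Phi(x')$, and let $m>M$ satisfy $a_m \neq a'_m$. Then there is $j \geq M$ with $a_j \neq a'_j$ such that either $m \to j$ is a strong step, or $m \to j$ is a weak step and $j$ is small for $x$ or for $x'$.
\end{lemma}
\begin{proof}
If $\psi(a_j) \neq \psi(a'_j)$ for some $j \in [2m-4,2m-1]$, then $a_j \neq a'_j$ and one of these digits is less than $2R$, so we are done. We are also done if $a$ and $a'$ differ at $g_0(m)$ or $g_1(m)$.

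Otherwise, apply Lemma~\ref{carries} with all $k_l=0$. We have $d_m=0$ and $|d_{m-1}|<10D^2$. Since $a_m \neq a'_m$, necessarily $c_m \neq 0$. The relation at position $m-1$ then gives
\[
|a_{m-1}-a'_{m-1}| \geq Q-10D^2-4 \geq Q-2R.
\]
So these two digits differ and the smaller one is less than $2R$. We take $j=m-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}

Suppose that $\cM$ does not halt on $\nu$. It suffices to show that $\Phi$ is injective on a Borel set of full measure.

Under $\mu(\,\cdot \mid \cT_M)$, the positions $j \geq M$ are small independently, with probability $2/R$. Given $K$ distinct positions, the probability that at least half of them are small is therefore at most
\[
2^K(2/R)^{K/2} \leq (2\Lambda)^{-K}.
\]
By Proposition~\ref{count} and the Borel--Cantelli lemma, almost every $x \in X'$ has the following two properties for every $M$ such that $x \in \cT_M$.
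\begin{itemize}
\item[(T1)] For all large $m$, fewer than half of the positions in $[3m/4,m)$ are small for $x$.
\item[(T2)] For each $n_0$, the following holds for all large $K$. In every $K$-itinerary from $n_0$ such that $n_1,\dots,n_K$ are distinct and at least $M$, fewer than half of these $K$ positions are small for $x$.
\end{itemize}

Let $x,x'$ be two such points with $\Phi(x)=\Phi(x')$, and choose $M$ with $x,x' \in \cT_M$. Suppose that $a_j \neq a'_j$ for infinitely many $j$. Choose such a position $n_0 \geq \max(2M,25)$, large enough that the conclusion of (T1) holds for both points and all $m \geq n_0$. Starting at $n_0$, we apply Lemma~\ref{propagate} repeatedly.

Let us check that this produces an infinite path of distinct positions larger than $M$. Suppose that the path has just started at, or moved up to, a position $p \geq n_0$. By (T1), some position in $[3p/4,p)$ is small for neither point. So the steps $m \to m-1$ that follow stay in $(3p/4,p]$, which lies above $M$. The next step moves up, to a position $p' \geq 3p/2-4$. As $p \geq 25$, we have $3p'/4>p$. Thus the successive descents take place in disjoint intervals, as required.

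By Lemma~\ref{mortal} (i), the path has infinitely many weak steps. For every $K$, it therefore yields a $K$-itinerary from $n_0$ in which $n_1,\dots,n_K$ are distinct and each is small for $x$ or for $x'$. For large $K$, this contradicts (T2) for one of the two points.

Hence $a_j=a'_j$ for all large $j$. By~\eqref{defPhi}, $\pi_j(x)=\pi_j(x')$ for all large $j$. So $x$ and $x'$ have their $j$-block through the origin at the same place. These blocks exhaust $\Z$, and therefore $x=x'$. \qed

\section{Continuous spectrum}\label{scontinuous}

In this section, $\cM$ halts on $\nu$. We show that shifting by certain integers that are very small in $\Z_2$ still changes one fixed digit with probability bounded below.

\subsection{A local model of the shift}

Fix $M$ with $\mu(\cT_M) \geq 0.95$. Take the integers $m_{t,i}$ of Lemma~\ref{quadrant}, with $\rho := m_{0,0} \geq 2M$ so large that
\begin{equation}\label{root}
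\sum_{j \geq \rho} 2Q^{2-j/4} \leq 0.05.
\end{equation}
Fix $n \geq 1$. We call the $m_{t,i}$ with $t \leq n$ \textit{sites}, and those with $t=n$ \textit{top sites}. Let $k_m := 10D^2$ if $m$ is a top site and $k_m := 0$ otherwise, and set
\[
k(n) := \sum_m k_mQ^m.
\]

For $x \in X'$, the points $x$ and $x' := T^{k(n)}x$ have the same digits at all large positions. Choose $L$, larger than twice every site, such that they have the same digits at all positions $j \geq L$ with probability at least $0.95$.

The digits of $x'$ depend on all the digits of $x$, through the carries. To recover independence, we truncate the carries. For $x \in \cT_M$, set $\tilde a_j := a_j$ for $j \geq L$. For $j=L-1,\dots,\rho$, in this order, set
\begin{equation}\label{model}
\tilde c_j := \Bigl\lfloor \sum_{3j/4 \leq l<j}(a_l+\tilde d_l)Q^{l-j} \Bigr\rfloor, \qquad
\tilde a_j := (a_j+\tilde d_j+\tilde c_j) \bmod Q,
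\end{equation}
where $\tilde d_l := k_l+y_l(a)-y_l(\tilde a)$. This is well defined: $y_l$ only involves positions at least $2l-2$, and $2l-2>j$ when $l \geq 3j/4$. As in Lemma~\ref{carries}, $|\tilde c_j| \leq 4$.

\begin{lemma}\label{local}
(i) For $\rho \leq j<L$, the number $\tilde d_j$ depends only on the digits $a_l$ with $l>j$.

(ii) For all $x \in \cT_M$ outside a set of measure at most $0.15$, we have $x' \in \cT_M$ and $a_j(x')=\tilde a_j$ for all $j \geq \rho$.
\end{lemma}
\begin{proof}
(i) By downward induction, $\tilde a_j$ depends only on the $a_l$ with $l \geq 3j/4$. So $\tilde d_j$ depends only on the $a_l$ with $l \geq \frac34(2j-2)>j$.

(ii) Write $a'$ for the digits of $x'$. We exclude three events:
\begin{itemize}
\item $x' \notin \cT_M$;
\item $a'_j \neq a_j$ for some $j \geq L$;
\item for some $j \geq \rho$, the digits $a'_l$ with $\lceil 3j/4 \rceil<l<j$ are all equal to $0$ or all equal to $Q-1$.
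\end{itemize}
Each has measure at most $0.05$. For the last one this follows from~\eqref{root}, since $x'$ is also distributed according to $\mu$.

Outside these events we argue by downward induction. Let $\rho \leq j<L$, suppose that $a'$ and $\tilde a$ agree above $j$, and set $e := \lceil 3j/4 \rceil$. We have $\Phi(x')=\Phi(x)+k(n)$, so Lemma~\ref{carries} applies, and $d_l=\tilde d_l$ for $e \leq l \leq j$. Summing its relations gives
\[
\sum_{l=e}^{j}(a_l+\tilde d_l)Q^l \equiv \sum_{l=e}^{j}a'_lQ^l-c_eQ^e \pmod{Q^{j+1}}.
\]
The digit at position $j$ of the left side is $\tilde a_j$. On the right, subtracting $c_eQ^e$ with $|c_e| \leq 4$ can change the digit at position $j$ only in the third excluded event. So $\tilde a_j=a'_j$.
\end{proof}

\subsection{Percolation}

We say that a site $j$ is \textit{active} if $\varphi(\tilde a_j) \neq \varphi(a_j)$.

\begin{proposition}\label{active}
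Under $\mu(\,\cdot \mid \cT_M)$, the site $\rho$ is active with probability at least $1/2$.
\end{proposition}
\begin{proof}
To each site $j$ we attach the three positions $j$, $2j-2$ and $2j-1$, which lie in $[\rho,L)$. Sites are distinct multiples of $23$, so no position is attached twice. We declare an attached position $l$ \textit{bad} in the following cases.
\begin{itemize}
\item The position $l$ is a site, and for some integer $c$ with $|c| \leq 4$ and $0<|\tilde d_l+c|<P$ we have $\varphi((a_l+\tilde d_l+c) \bmod Q)=\varphi(a_l)$.
\item The position $l$ is not a site, and either $a_l<2R$, or $(a_l+\tilde d_l+c) \bmod Q<2R$ for some integer $c$ with $|c| \leq 4$.
\end{itemize}

By Lemma~\ref{local} (i), whether $l$ is bad depends only on the digits at positions at least $l$. Given the digits above $l$, the number $\tilde d_l$ is known and $a_l$ is uniform. So $l$ is bad with conditional probability at most $27/D$. This follows from Lemma~\ref{hash} in the first case, and from $(4R+8)/Q \leq 27/D$ in the second.

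Revealing the digits in decreasing order, we see that the set of bad positions is stochastically dominated by a set containing each position independently with probability $27/D$. Call a site \textit{open} if none of its three positions is bad. As $81/D \leq \eta_0$, Theorem~\ref{perco} applies. With probability at least $1/2$, there is a path of strong steps from $\rho$ to a top site all of whose sites are open.

It remains to show that an open site $j$ is active if it is a top site, or if $g_0(j)$ or $g_1(j)$ is an active site. Since $2j-2$ and $2j-1$ are not bad, $\psi$ vanishes at these positions for both $a$ and $\tilde a$. Hence
\[
\tilde d_j = k_j+10(\Delta_0+D\Delta_1), \qquad\text{where } \Delta_s := \varphi(a_{g_s(j)})-\varphi(\tilde a_{g_s(j)}).
\]
We have $|\Delta_s|<D$, and by assumption $k_j=10D^2$ or $(\Delta_0,\Delta_1) \neq (0,0)$. So $\tilde d_j$ is a non-zero multiple of $10$ with $|\tilde d_j|<20D^2$. It follows that $0<|\tilde d_j+\tilde c_j|<P$. As $j$ is not bad, \eqref{model} shows that $j$ is active.
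\end{proof}

\subsection{Proof of Theorem \ref{main} (iii)}

Let $f(x) := \varphi(a_\rho(x))$ for $x \in \cT_M$, and $f(x) := 0$ elsewhere. This integer-valued function does not depend on $n$. By Proposition~\ref{active} and Lemma~\ref{local} (ii),
\[
\|f \circ T^{k(n)}-f\|_2^2 \geq 0.95 \cdot \tfrac12-0.15>0.3 \qquad\text{for all } n \geq 1.
\]

On the other hand, every top site is at least $4^n$, so $k(n) \to 0$ in $\Z_2$. By Theorem~\ref{main} (i), each eigenfunction is invariant under $T^{k(n)}$ for all large $n$. Thus $\|f' \circ T^{k(n)}-f'\|_2 \to 0$ for every $f'$ in the closed span of the eigenfunctions. This span does not contain $f$. \qed

\section{Undecidable problems}\label{sundec}

We first translate the dichotomy into a property of the fixed point $\bw$.

\begin{lemma}\label{besic}
The word $\bw$ is periodically approximable if and only if $\cM$ does not halt on $\nu$.
\end{lemma}
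\begin{proof}
Suppose that $\bw$ is periodically approximable. By~\eqref{freq}, for every $\varepsilon>0$ there is $p \geq 1$ such that $\mu(\{x \mid x_0 \neq x_k\}) \leq 2\varepsilon$ for all multiples $k$ of $p$. So the indicator function of each letter has a relatively compact orbit in $L^2(\mu)$, and is therefore measurable with respect to the Kronecker factor. The letters form a generating partition, so the spectrum is purely discrete. By Theorem~\ref{main} (iii), $\cM$ does not halt on $\nu$.

Conversely, suppose that $\cM$ does not halt on $\nu$, so that $\Phi$ is an isomorphism. Given $\varepsilon>0$, there are $n$ and a map $\chi : \Z/2^n\Z \to A$ such that $x_0=\chi(\Phi(x) \bmod 2^n)$ outside a set of measure $\varepsilon$. Fix $j$ so large that $h_j \geq (1-\varepsilon)Q^j$, and that $2^n$ divides $2R^{j+2}$ and all $\omega_i(a)$ with $i \geq j$. Then $\Phi \equiv t \pmod{2^n}$ on the floor $T^tU_j$. So $W_j$ differs from the corresponding prefix of the periodic word $\chi(0)\chi(1)\chi(2)\cdots$ in at most $\varepsilon Q^j$ positions.

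In $\bw$, the $j$-block of index $p=\sum_{i \geq j}a_iQ^{i-j}$ starts at position
\[
\sum_{i \geq j}\bigl(\omega_i(a_i)-\omega_i(0)\bigr).
\]
This is a multiple of $2^n$, and by~\eqref{offset} it equals $pQ^j+O(\sqrt p)$. So the $j$-blocks cover a set of density $h_j/Q^j$, and $\bw$ differs from the periodic word on a set of upper density at most $2\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{undec}}]
Take the machine $\cM$ of Theorem~\ref{Minsky} and let $\nu$ vary. Pure discrete spectrum is preserved by isomorphisms, spectral isomorphisms and factors. By Theorem~\ref{main}, Example~\ref{pd} and Lemma~\ref{besic}, each of the questions has a positive answer exactly when $\cM$ does not halt on $\nu$. This proves undecidability for growing substitutions.

To fix the alphabet, identify the letters $o_2,\dots,o_h$ with a single letter $\beta$. This coding is a topological conjugacy on $X_\sigma$, since $o_i$ is recovered from its distance to the preceding $o_1$. It also preserves periodic approximability of $\bw$ in both directions.

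The image of $W_{2N}$ has the form $V\beta^{h-1}$. The coded subshift and fixed point are those of the substitution $o_1 \mapsto V$, $\beta \mapsto \beta$, acting as before on spacer letters. Its alphabet has at most $3+108(q_*+1)$ letters, independently of $\nu$. So for at least one alphabet size in this finite range, the restricted problems are undecidable.
\end{proof}

\section{Discussion}

In our examples, the minimal components, the number of ergodic measures and the eigenvalues are the same whether or not the machine halts. So the effective description of a substitution subshift begun in \cite{Henry,BPR} cannot be extended to its measure-theoretic isomorphism type. The reduction is also explicit. For instance, a machine that searches for a contradiction in ZFC yields a substitution which has pure discrete spectrum if and only if ZFC is consistent.

The main remaining question is whether pure discrete spectrum and isomorphism are decidable for all primitive substitutions. Our proof uses non-primitivity in an essential way. The growth rates $\theta_r$ are carried by spacer letters whose $n$-th images occupy a vanishing proportion of a typical point, and this lets us switch each multiplier on or off at each level. In a primitive substitution the $n$-th images of every letter occupy a proportion bounded below, and we do not know how to keep the sign condition on which Lemma~\ref{sign} relies.

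It would also be interesting to find the smallest alphabet on which Corollary~\ref{undec} holds, and to determine the type of the continuous spectrum that appears when the machine halts.

\end{document}
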